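\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\tfrac{1}{2}\alpha}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\qed}{\hfill$\Box$\bigskip}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cosec}{cosec}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short existence proof for fully localised solitary water waves\\ on Beltrami flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
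\maketitle

\begin{abstract}
A \emph{fully localised solitary wave} is a steady three-dimensional water wave which decays in all
horizontal directions. Groves and Wahl\'en have shown that, for strong surface tension, the first two
symmetric lumps of the KP-I equation give rise to such waves on Beltrami flows. We give a short proof
of their theorem. The velocity is pulled back to a flat strip as a one-form and is then given by a
geometric series built from one scalar ordinary differential equation. Dividing out the square root
of the dispersion symbol on either side turns the Bernoulli condition into a small perturbation of
the KP-I equation in a fixed, standard Sobolev space, where one contraction solves it. No vector
potential, Dirichlet--Neumann operator, frequency decomposition or Lyapunov--Schmidt reduction is
needed. As in the original proof, the nondegeneracy of the lumps is quoted from the literature.
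\end{abstract}

\section{Introduction}

\subsection{The hydrodynamic problem}

We study steady gravity-capillary waves on a layer of ideal fluid whose vorticity is a constant
multiple $\alpha$ of its velocity $\bm u$ relative to the wave (a \emph{Beltrami flow}). In
dimensionless variables the fluid fills $D_\eta=\{(x,y,z)\colon -1<z<\eta(x,y)\}$, and $\eta$, $\bm u$ satisfy
\begin{alignat}{2}
&\curl\bm u=\alpha\bm u,\qquad \Div\bm u=0 && \text{in } D_\eta, \label{P1}\\
&u_3=0 && \text{at } z=-1, \label{P2}\\
&u_3=\bm u_\hh\cdot\nabla\eta && \text{at } z=\eta, \label{P3}\\
&\tfrac12|\bm u|^2+\eta-\beta\,\nabla\cdot\frac{\nabla\eta}{(1+|\nabla\eta|^2)^{1/2}}=\tfrac12c^2
 \qquad && \text{at } z=\eta. \label{P4}
\end{alignat}
Here $\nabla=(\partial_x,\partial_y)^T$, $\bm u_\hh=(u_1,u_2)^T$ and $\beta>0$ is the Bond number.
The equations have the trivial solution
\[
\eta=0,\qquad \bm u^\star=c\,\bm U(z),\qquad
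\bm U(z)=\big(\cos\alpha(z+\tfrac12),\,-\sin\alpha(z+\tfrac12),\,0\big)^T,
\]
whose surface velocity is $(c_1,c_2)=c(\cos\ha,-\sin\ha)$. A \emph{fully localised solitary wave} is
a nontrivial solution for which $\eta$ and $\bm u-\bm u^\star$ tend to zero as $\bm x=(x,y)$ tends to
infinity. The words \emph{even} and \emph{odd} always refer to the reflection $\bm x\mapsto-\bm x$.

For $\alpha=0$ and $\beta>\frac13$ such waves were constructed variationally by Groves \& Sun \cite{GS}
and Buffoni \emph{et al.}\ \cite{BGSW}, and from the classical KP-I lump by Gui \emph{et al.}\ \cite{Gui}.
Their existence for $\alpha\neq0$ is due to Groves \& Wahl\'en \cite{GW}, and our purpose is to give
a simpler proof of that result. Doubly periodic waves on Beltrami flows are treated by Lokharu, Seth
\& Wahl\'en \cite{LSW}, Groves \emph{et al.}\ \cite{GNPW} and Hilder, To \& Wahl\'en \cite{HTW}.

\subsection{Heuristics}

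Throughout the paper $|\alpha|<\pi$, $0<\eps\le\frac12$, $c=(1-\eps^2)c_0$ and $\beta>\beta^\star$, where
\[
c_0^2=\frac2\alpha\tan\ha,\qquad
\beta_0=\frac{\alpha\cosec\alpha-\cos\alpha}{2\alpha^2},\qquad
\beta^\star=\beta_0\sec^2\ha,\qquad
d_\alpha=\alpha\cosec\alpha+\ha\cot\alpha .
\]
These positive constants are those of \cite{GW}; at $\alpha=0$ they take their limiting values
$1,\frac13,\frac13,\frac32$. Linear waves with wave vector $\kappa(\cos\theta,\sin\theta)$ obey the
dispersion relation $g=0$ (see Lemma \ref{linear}), where
\begin{equation}
g=1+\beta\kappa^2-c^2\big(\alpha\sin\vartheta\cos\vartheta+\mathtt c(\kappa^2)\cos^2\vartheta\big),
\qquad \vartheta=\theta+\ha, \label{g}
\end{equation}
and $\mathtt c(\kappa^2)=\gamma\coth\gamma$ with $\gamma^2=\kappa^2-\alpha^2$. The function $g$ is
small only when $\eps$, $\kappa$ and $\sin\theta$ are all small. This suggests the Ansatz
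$\eta=\eps^2\zeta(\eps x,\eps^2y)$, which leads formally to the stationary KP-I equation
\begin{equation}
\ell(\bm D)\zeta+d_\alpha\zeta^2=0,\qquad
\ell(\bm k)=2+(\beta-\beta_0)k_1^2+\sec^2\ha\;\frac{k_2^2}{k_1^2},\qquad \bm D=-\ii\nabla. \label{KP}
\end{equation}
After two $x$-differentiations the substitution
\begin{equation}
\zeta(x,y)=\frac6{d_\alpha}\,u\bigg(\frac{\sqrt2\,x}{\sqrt{\beta-\beta_0}},\frac{2y\cos\ha}{\sqrt{\beta-\beta_0}}\bigg)
\label{normalise}
\end{equation}
converts \eqref{KP} into $\partial_x^2(-u_{xx}+u+3u^2)+u_{yy}=0$. The latter equation has the even
`lump' solutions $u_j^\star=-2\partial_x^2\log\tau_j$, $j=1,2$, where
\[
\tau_1=x^2+y^2+3,\qquad
\tau_2=(x^2+y^2)^3+25x^4+90x^2y^2+17y^4-125x^2+475y^2+1875 .
\]
We denote the corresponding functions \eqref{normalise} by $\zeta_j^\star$. They are smooth and,
like all their derivatives, are $O(|\bm x|^{-2})$, so they lie in $H^n(\R^2)$ for every $n$.

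Apart from textbook analysis, the only result we use without proof is the following description of
the linearised KP-I equation. Part (i) is due to Liu \& Wei \cite[Theorem 1]{LW} and part (ii) to
Liu, Wei \& Yang \cite[Theorem 1, with $A=B=0$]{LWY}; these authors work with $-u_j^\star$.

\begin{theorem}\label{nondeg}
Let $\phi$ be a smooth solution of $\partial_x^2(-\phi_{xx}+\phi+6u_j^\star\phi)+\phi_{yy}=0$ which
tends to zero at infinity.
\begin{itemize}
\item[(i)] If $j=1$, then $\phi$ is a linear combination of $\partial_xu_1^\star$ and $\partial_yu_1^\star$.
\item[(ii)] If $j=2$, then $\phi$ is a linear combination of
\[
\partial_xu_2^\star,\qquad \partial_yu_2^\star,\qquad
\partial_x^2\Big(\frac{3x^2y-y^3+5y}{\tau_2}\Big),\qquad
\partial_x^2\Big(\frac{x^3-3xy^2-x}{\tau_2}\Big).
\]
\end{itemize}
\end{theorem}
All six functions are odd, so that \emph{$\phi=0$ if $\phi$ is even}. The proof in \cite{GW} rests on
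the same fact. (The last two functions come from a two-parameter family of lumps through $u_2^\star$.
They are omitted from \cite[Lemma 1.1(iii)]{GW}, which is harmless because they are odd.)
We can now state the existence theorem.

\begin{theorem}\label{main}
Let $|\alpha|<\pi$, $\beta>\beta^\star$ and $j\in\{1,2\}$, and let $s\geq3$ be an integer. For every
sufficiently small $\eps>0$ the problem \eqref{P1}--\eqref{P4} with $c=(1-\eps^2)c_0$ has a classical
solution $(\eta_j,\bm u_j)$ such that $\eta_j\in H^{s+1}(\R^2)$ is even,
$\bm u_j-\bm u^\star\in H^s(D_{\eta_j})^3$ and
\[
\eta_j(x,y)=\eps^2\zeta_j^\eps(\eps x,\eps^2y),\qquad \|\zeta_j^\eps-\zeta_j^\star\|_{H^s(\R^2)}=O(\eps).
\]
In particular this solution is a fully localised solitary wave, and
$\eta_j(x,y)=\eps^2\zeta_j^\star(\eps x,\eps^2y)+O(\eps^3)$ uniformly on $\R^2$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.2]{GW}, which gives $\eta_j\in H^3(\R^2)$ with remainder
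$o(\eps^2)$ for $|\alpha|<\frac12\pi$ and sufficiently large $\beta$. The threshold $\beta^\star$ is the
one in \cite[Appendix A]{GW}, and the remainder $O(\eps^3)$ appears for $\alpha=0$ in \cite{Gui}. Like
the original, our proof applies to any other even lump whose linearisation has no nontrivial even
decaying solution.
\end{remark}

\subsection{Reformulation}\label{reformulation}

The map $\Sigma(\bm x,z)=(\bm x,z+(1+z)\eta(\bm x))$ takes $D_0$ onto $D_\eta$. Let $J$ be its
Jacobian matrix, write $\bm p=\nabla\eta$, and define $\bm w$, $\bm b$ on $D_0$ by
\[
c\,\bm w=J^T\bm u=\begin{pmatrix}\bm u_\hh+(1+z)u_3\bm p\\ (1+\eta)u_3\end{pmatrix},\qquad
c\,\bm b=(\det J)J^{-1}\bm u=\begin{pmatrix}(1+\eta)\bm u_\hh\\ u_3-(1+z)\bm u_\hh\cdot\bm p\end{pmatrix},
\]
where $\bm u$ is evaluated at $\Sigma(\bm x,z)$. These fields are the pull-backs of $\bm u/c$ as a
one-form and as a two-form. They are related by
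\begin{equation}
\bm b=(I+E)\bm w,\qquad
E=\begin{pmatrix}\eta I_2&-(1+z)\bm p\\[1mm] -(1+z)\bm p^T&\dfrac{(1+z)^2|\bm p|^2-\eta}{1+\eta}\end{pmatrix}.
\label{E}
\end{equation}
Pull-backs commute with the exterior derivative, so \eqref{P1}--\eqref{P3} are equivalent to
\begin{equation}
\curl\bm w=\alpha\bm b,\quad \Div\bm b=0\quad\text{in }D_0,\qquad b_3=0\quad\text{at }z=-1,0. \label{flat}
\end{equation}
Thus $\eta$ enters only through multiplication by $E$. At $z=0$ condition \eqref{P3} gives
$c\,\bm w_\hh\cdot\bm p=(1+|\bm p|^2)u_3$ and $c^2|\bm w_\hh|^2=|\bm u|^2+(1+|\bm p|^2)u_3^2$, so that
\eqref{P4} becomes
\begin{equation}
\JJ(\eta):=\frac{c^2}2\bigg(|\bm w_\hh|^2-1-\frac{(\bm w_\hh\cdot\bm p)^2}{1+|\bm p|^2}\bigg)\bigg|_{z=0}
+\eta-\beta\,\nabla\cdot\frac{\bm p}{(1+|\bm p|^2)^{1/2}}=0. \label{J}
\end{equation}
In Section \ref{velocity} we solve \eqref{E}, \eqref{flat} for $\bm w$, after which \eqref{J} is an
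equation for $\eta$ alone. This step replaces the vector potentials and the generalised
Dirichlet--Neumann operator of Groves \& Horn \cite{GH} on which \cite{GW} is based. The field $\bm b$
is the flattened velocity used in \cite{LSW}, where the problem is also reduced to the surface, and
series for flattened fields are familiar from Nicholls \& Reitich \cite{NR}.

\subsection{Reduction}\label{reduction}

From now on we use $(\eps x,\eps^2y)$ as horizontal coordinates and call them $(x,y)$ again. The only
effect on \eqref{E}--\eqref{J} is that $\nabla$ is replaced by
$\nabla_\eps=(\eps\partial_x,\eps^2\partial_y)^T$, also within $\bm p$, $\curl$ and $\Div$. To each
wave vector $\bm k$ with $k_1\ne0$ we attach the numbers $\kappa$, $\theta$ given by
\begin{equation}
(\eps k_1,\eps^2k_2)=\kappa(\cos\theta,\sin\theta),\qquad \kappa\in\R,\quad|\theta|<\tfrac12\pi, \label{polar}
\end{equation}
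so that $\bm k\mapsto-\bm k$ corresponds to $(\kappa,\theta)\mapsto(-\kappa,\theta)$. Formula \eqref{g}
then defines an even symbol $g_\eps(\bm k)$, which is positive by Lemma \ref{dispersion}. Set
\[
R_\eps=\eps\,g_\eps(\bm D)^{-1/2},\qquad R_0=\ell(\bm D)^{-1/2}
\]
and
\begin{equation}
\HH_\eps(f)=\eps^{-4}R_\eps\,\JJ(\eps^2R_\eps f),\qquad \HH_0(f)=f+d_\alpha R_0\big((R_0f)^2\big). \label{H}
\end{equation}
We show in Section \ref{derivation} that $\HH_\eps=\HH_0+O(\eps)$ in the $C^1$ sense on bounded
subsets of $H^s(\R^2)$, and solve $\HH_\eps(f)=0$ in Section \ref{solution}.

Two observations make the frequency decomposition and the anisotropic norms of \cite{GW} unnecessary.
First, $H^s(\R^2)$ in the \emph{scaled} variables is an algebra in which $\eta=O(\eps^2)$ and
$\bm p=O(\eps^3)$, so that higher-order terms are disposed of by counting powers of $\eps$. Second,
every nonlocal operator in the quadratic terms of $\HH_\eps$ stands next to a factor $R_\eps$, which
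allows it to be replaced by its long-wave limit in operator norm.

The symmetric use of a square root is the Birman--Schwinger device from spectral theory. Perturbing
from a long-wave limit by means of norm convergence of rescaled multipliers goes back at least to
Friesecke \& Pego \cite{FP} (see also Stefanov \& Wright \cite{SW}). Versions with a preliminary
frequency decomposition are given by Groves \cite{G}, Ehrnstr\"om \& Groves \cite{EG} and in \cite{GW}.

\subsection{Function spaces}

Fix an integer $s\ge3$, write $H^s=H^s(\R^2)$ with norm $\|\cdot\|_s$, and let $H^s_{\mathrm e}$ be the
subspace of even functions. Let $Z=C([-1,0];{\mathbb C})$ with the supremum norm. In the strip we use
the Banach space
\[
X=\{F\colon \langle\bm k\rangle^s\hat F\in L^2(\R^2;Z)\},\qquad
\|F\|_X^2=\int_{\R^2}\langle\bm k\rangle^{2s}\|\hat F(\bm k,\cdot)\|_Z^2\,\dd\bm k,
\]
where the hat is the Fourier transform in $\bm x$ and $\langle\bm k\rangle=(1+|\bm k|^2)^{1/2}$.
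Placing the supremum inside the integral, in the manner of Chemin \& Lerner \cite{CL}, means that
traces cost no derivatives. Functions of $\bm x$ are real-valued, and the constants implied by
$\lesssim$ never depend upon $\eps$.

\begin{proposition}\label{spaces}\mbox{}
\begin{itemize}
\item[(i)] The estimate $\|FG\|_X\lesssim\|F\|_X\|G\|_X$ holds, and multiplication by a continuous
function of $z$ is bounded on $X$.
\item[(ii)] The inclusions $H^s\subset X\subset C([-1,0];H^s)$ are continuous.
\item[(iii)] A Fourier multiplier whose symbol takes values in $L(Z^n)$, is continuous almost
everywhere and has norm at most $M$ has norm at most $M$ on (the complexification of) $X^n$.
\end{itemize}
\end{proposition}
{\bf Proof.} Part (i) follows from
$\langle\bm k\rangle^s\lesssim\langle\bm k-\bm l\rangle^s+\langle\bm l\rangle^s$, Young's convolution
inequality and the Cauchy--Schwarz estimate $\|\hat F\|_{L^1(\R^2;Z)}\lesssim\|F\|_X$. Parts (ii) and
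(iii) follow from the definition of the norm, with dominated convergence giving continuity in $z$.\qed

\section{The velocity field}\label{velocity}

\subsection{The boundary-value problem}

Since $\curl\bm U=\alpha\bm U$, the substitution $\bm v=\bm w-\bm U$, $\bm F=E\bm w$ turns \eqref{flat} into
\begin{equation}
\curl\bm v=\alpha(\bm v+\bm F),\quad\Div(\bm v+\bm F)=0\quad\text{in }D_0,\qquad
v_3+F_3=0\quad\text{at }z=-1,0. \label{lin}
\end{equation}
We first treat $\bm F$ as given. Take the Fourier transform, omit the hats, and resolve vectors in the frame
$\bm e_\parallel=(\cos\theta,\sin\theta,0)^T$, $\bm e_\perp=(-\sin\theta,\cos\theta,0)^T$, $\bm e_3$.
With a prime for $\partial_z$ we have
\[
\curl\bm v=(-v_\perp',\ v_\parallel'-\ii\kappa v_3,\ \ii\kappa v_\perp),\qquad
\Div\bm v=\ii\kappa v_\parallel+v_3'.
\]
For any function $\psi(z)$ the field
\begin{equation}
v_\parallel=\psi'-F_\parallel,\qquad v_\perp=-\alpha\psi,\qquad v_3=-\ii\kappa\psi-F_3 \label{v}
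\end{equation}
therefore satisfies the divergence equation and the first and third components of the curl equation.
The second component and the boundary conditions hold if
\begin{equation}
(\psi'-F_\parallel)'-\gamma^2\psi=\alpha F_\perp-\ii\kappa F_3,\qquad\psi(-1)=\psi(0)=0, \label{ode}
\end{equation}
where again $\gamma^2=\kappa^2-\alpha^2$.

\begin{lemma}\label{T}
For all $\kappa\in\R$, $|\theta|\le\frac12\pi$ and $\bm F\in Z^3$ the problem \eqref{ode} has a unique
solution $\psi\in C^1[-1,0]$. The operator $T(\kappa,\theta)\colon\bm F\mapsto\bm v$ defined by \eqref{v} satisfies
\[
\|T(\kappa,\theta)\|_{L(Z^3)}\lesssim1,\qquad\|T(\kappa,\theta)-T(0,0)\|_{L(Z^3)}\lesssim|\kappa|+|\theta|.
\]
\end{lemma}
{\bf Proof.} The function $S(t)=\gamma^{-1}\sinh\gamma t$ is entire in $\gamma^2$, and $S(1)>0$ because
$\gamma^2\ge-\alpha^2>-\pi^2$. The Dirichlet problem for $-\partial_z^2+\gamma^2$ is thus uniquely
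solvable, with Green's function
\[
G(z,t)=\frac{S(1+\min(z,t))\,S(-\max(z,t))}{S(1)}.
\]
Writing $q=\ii\kappa F_3-\alpha F_\perp$, we obtain
\begin{equation}
\psi=\int_{-1}^0(G_tF_\parallel+Gq)\,\dd t,\qquad
\psi'-F_\parallel=\int_{-1}^0(G_{zt}F_\parallel+G_zq)\,\dd t. \label{green}
\end{equation}
Here $G$ is differentiated off the diagonal, and the term $F_\parallel$ on the left comes from the unit
jump in $G_t$. For $t\in[0,1]$ and $m=0,1$ we have
\[
|S^{(m)}(t)|\lesssim\langle\kappa\rangle^{m-1}\ee^{|\kappa|t},\qquad
S(1)\gtrsim\langle\kappa\rangle^{-1}\ee^{|\kappa|},
\]
by continuity for bounded $\kappa$ and because $\gamma=|\kappa|+O(|\kappa|^{-1})$ for large $|\kappa|$.
Hence, for $m,n\in\{0,1\}$,
\[
|\partial_z^m\partial_t^nG|\lesssim\langle\kappa\rangle^{m+n-1}\ee^{-|\kappa||z-t|},\qquad
\int_{-1}^0|\partial_z^m\partial_t^nG|\,\dd t\lesssim\langle\kappa\rangle^{m+n-2}.
\]
It follows that $\langle\kappa\rangle\|\psi\|_Z+\|\psi'-F_\parallel\|_Z\lesssim\|\bm F\|_{Z^3}$, which is
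the first estimate. The second holds for $|\kappa|\le1$ because the frame and the kernels in
\eqref{green} are smooth in $(\kappa,\theta)$, uniformly in $z\neq t$; for $|\kappa|\geq1$ it follows from the first.\qed

Let $T_\eps$ be the Fourier multiplier with symbol $T(\kappa,\theta)$, where $\kappa$, $\theta$ are given
by \eqref{polar}, and let $T_0=T(0,0)$, which acts in the variable $z$ alone. Formulae \eqref{v},
\eqref{ode} show that
\[
T(-\kappa,\theta)=\overline{T(\kappa,\theta)}=P\,T(\kappa,\theta)P,\qquad P=\diag(1,1,-1).
\]
Consequently $T_\eps$ preserves real fields and also \emph{symmetric} fields, meaning those with
$\bm F(-\bm x,z)=P\bm F(\bm x,z)$. It is bounded on $X^3$ uniformly in $\eps$, and $\bm v=T_\eps\bm F$
solves \eqref{lin}, the differential equations holding in the sense of distributions.

\begin{lemma}\label{flow}
There exists $\delta>0$, independent of $\eps$, with the following property. If
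$\|\eta\|_s+\|\nabla_\eps\eta\|_s<\delta$, then $\|T_\eps E\|_{L(X^3)}\le\frac12$ and
\begin{equation}
\bm w=\bm U+\sum_{n=1}^\infty\bm w^n,\qquad\bm w^n=(T_\eps E)^n\bm U\in X^3, \label{series}
\end{equation}
solves \eqref{E}, \eqref{flat}. The corresponding field $\bm u$ is a classical solution of
\eqref{P1}--\eqref{P3} with $\bm u-\bm u^\star\in H^s(D_\eta)^3$. The function $\JJ(\eta)\in H^{s-1}$
defined by \eqref{J} and \eqref{series} is even if $\eta$ is even.
\end{lemma}
{\bf Proof.} By Proposition \ref{spaces}, formula \eqref{E} defines an analytic map
$(\eta,\bm p)\mapsto E$ from a neighbourhood of the origin in $(H^s)^3$ into $X^{3\times3}$, which vanishes
at the origin and does not involve $\eps$. For small $\delta$ we therefore have $\|\eta\|_\infty\le\frac12$
and $\|T_\eps E\|\le\frac12$. The series converges and $\bm w-\bm U=T_\eps(E\bm w)$, which yields
\eqref{flat}. If $\eta$ is even, then $E$ preserves symmetric fields, so $\bm w$ is symmetric and
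$\JJ(\eta)$ is even.

As for regularity, $\bm w-\bm U$ and $\bm b-\bm U$ lie in $C([-1,0];H^s)^3$, and \eqref{E}, \eqref{flat} give
\[
\partial_z\bm w_\hh=\nabla_\eps w_3+\alpha(b_2,-b_1)^T,\qquad
\partial_zb_3=-\nabla_\eps\cdot\bm b_\hh,\qquad
w_3=\frac{(1+\eta)(b_3+(1+z)\bm p\cdot\bm w_\hh)}{1+(1+z)^2|\bm p|^2}.
\]
Since $H^s\cdot H^m\subset H^m$ for $0\le m\le s$, induction shows that $\partial_z^n(\bm w-\bm U)$ and
$\partial_z^n(\bm b-\bm U)$ lie in $C([-1,0];H^{s-n})^3$ for $n\le s$. Thus $\bm w-\bm U\in H^s(D_0)^3$.
The entries of $J^{-1}-I$ and $\bm U\circ\Sigma-\bm U$ also belong to the algebra $H^s(D_0)$. Hence so do those of
$(\bm u-\bm u^\star)\circ\Sigma=c(J^{-T}\bm w-\bm U\circ\Sigma)$, and
$\bm u-\bm u^\star\in H^s(D_\eta)^3$ by the chain rule. Because $s>\frac52$, this field is $C^1$ up to
the boundary and tends to zero at infinity.\qed

\subsection{Taylor expansions}

We need the linear part of $\JJ$ exactly, but its quadratic part only in the long-wave limit. Note that
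$E\bm U=\eta\bm U-(1+z)(\bm U_\hh\cdot\bm p)\bm e_3$, and hence $\bm w^1$, is linear in $\eta$.

\begin{lemma}\label{linear}
The identity
$c^2\,\bm U\cdot\bm w^1|_{z=0}+\eta-\beta\,\nabla_\eps\cdot\nabla_\eps\eta=g_\eps(\bm D)\eta$ holds.
\end{lemma}
{\bf Proof.} The Fourier transform of $E\bm U$ is $\hat\eta\bm F$ with
$\bm F=\bm U-\ii\kappa(1+z)U_\parallel\bm e_3$, where $U_\parallel=\cos(\theta+\alpha(z+\frac12))$ and
$\alpha U_\perp=U_\parallel'$. For this $\bm F$ the equation in \eqref{ode} reads
$\psi''-\gamma^2\psi=2U_\parallel'-\kappa^2(1+z)U_\parallel$, so that
\[
\psi=(1+z)U_\parallel(z)-U_\parallel(0)\frac{S(1+z)}{S(1)}.
\]
At $z=0$ we find that $U_\parallel=\cos\vartheta$, $v_\perp=0$ and
$v_\parallel=-\alpha\sin\vartheta-\mathtt c(\kappa^2)\cos\vartheta$. Now compare
$\bm U\cdot\bm v=U_\parallel v_\parallel$ with \eqref{g}.\qed

The quadratic coefficient can be read off from the laminar flows of depth $1+h$, in the spirit of
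Benjamin's theory of conjugate flows \cite{B}.

\begin{lemma}\label{quadratic}
The field $T_0\bm U$ is horizontal, and $c_0^2\big(\tfrac12|T_0\bm U|^2+\bm U\cdot T_0^2\bm U\big)=d_\alpha$.
\end{lemma}
{\bf Proof.} The first statement follows from \eqref{v}. For a small real number $h$ set $\omega=(1+h)\alpha$ and
\[
\bm W=\frac{\sin\ha}{\sin\frac12\omega}\big(\cos\omega(z+\tfrac12),\,-\sin\omega(z+\tfrac12),\,0\big)^T.
\]
Then $\curl\bm W=\alpha(1+h)\bm W$, and $W_2=U_2$ at $z=-1,0$. Hence $\bm v=\bm W-\bm U$, $\bm F=h\bm W$
and $\psi=(U_2-W_2)/\alpha$ satisfy \eqref{v}, \eqref{ode} with $\kappa=\theta=0$. (For $\alpha=0$ take
$\bm W=\bm U/(1+h)$ and $\psi=0$.) In other words $\bm W-\bm U=hT_0\bm W$, so that
$\bm W=\bm U+hT_0\bm U+h^2T_0^2\bm U+O(h^3)$. The coefficient of $h^2$ in
$\frac12|\bm W|^2=\frac12\sin^2\ha\,\cosec^2\frac12\omega$ is therefore
\[
\tfrac12|T_0\bm U|^2+\bm U\cdot T_0^2\bm U=\tfrac18\alpha^2(1+3\cot^2\ha).
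\]
Multiplying by $c_0^2$ gives $\frac14\alpha(\tan\ha+3\cot\ha)=d_\alpha$.\qed

\section{Derivation of the reduced equation}\label{derivation}

\begin{proposition}\label{R}
The estimates
\[
\|R_\eps\|\lesssim1,\qquad\|\nabla_\eps R_\eps\|\lesssim\eps,\qquad
\|(T_\eps-T_0)R_\eps\|\lesssim\eps,\qquad\|R_\eps-R_0\|\lesssim\eps
\]
hold in operator norm, the third on $X^3$ and the others on both $H^s$ and $X$.
\end{proposition}
{\bf Proof.} By Lemma \ref{dispersion} the symbol of $R_\eps$ is $O(\eps/\rho)$, where
$\rho=(\eps^2+\kappa^2+\theta^2)^{1/2}\geq\eps$, and it differs from that of $R_0$ by $O(\eps)$. The
symbols of $\nabla_\eps$ and $T_\eps-T_0$ are $O(\rho)$ by \eqref{polar} and Lemma \ref{T}.\qed

Fix an open ball $B\subset H^s$. We write $\OO(\eps^n)$ for a $C^1$ function of $f\in B$, with components
in $H^s$ or $X$, which together with its Fr\'echet derivative is bounded on $B$ by a constant multiple of
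$\eps^n$ for all sufficiently small $\eps$. Proposition \ref{spaces} shows that
$\OO(\eps^m)\OO(\eps^n)=\OO(\eps^{m+n})$, and uniformly bounded linear operators preserve each class $\OO(\eps^n)$.

\begin{theorem}\label{limit}
For sufficiently small $\eps$ formula \eqref{H} defines a $C^1$ map $\HH_\eps\colon B\to H^s$ which
preserves even functions and satisfies $\HH_\eps(f)=\HH_0(f)+\OO(\eps)$.
\end{theorem}
{\bf Proof.} Put $\zeta=R_\eps f$ and $\eta=\eps^2\zeta$. Proposition \ref{R} and \eqref{E} give
\[
\zeta=\OO(1),\qquad\bm p=\eps^2\nabla_\eps R_\eps f=\OO(\eps^3),\qquad E=\eps^2\zeta P+\OO(\eps^3).
\]
Lemma \ref{flow} thus applies for small $\eps$; together with the evenness of $g_\eps$ it shows that
$\HH_\eps$ preserves even functions. Since $(I-T_\eps E)^{-1}$ and its derivative with respect to $f$ are uniformly bounded,
\[
\bm w^1=\OO(\eps^2),\qquad\bm w^2=\OO(\eps^4),\qquad
\sum_{n\geq3}\bm w^n=(I-T_\eps E)^{-1}\bm w^3=\OO(\eps^6).
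\]
Substituting into \eqref{J} and using $|\bm U|=1$ and Lemma \ref{linear}, we obtain
\begin{equation}
\JJ(\eta)=g_\eps(\bm D)\eta+c^2\big(\tfrac12|\bm w^1_\hh|^2+\bm U\cdot\bm w^2\big)\big|_{z=0}
+\OO(\eps^6)+\nabla_\eps\cdot\OO(\eps^9). \label{expansion}
\end{equation}

The scalar multiplier $R_\eps$ commutes with $T_\eps$, with $\nabla_\eps$ and with all operations in $z$
alone, and $P$ fixes the horizontal fields $\bm U$ and $T_0\bm U$. The third estimate in
Proposition \ref{R} therefore yields first
\[
\bm w^1=\eps^2T_\eps R_\eps(f\bm U)+\OO(\eps^3)=\eps^2\zeta\,T_0\bm U+\OO(\eps^3)
\]
and then
\[
R_\eps\bm w^2=T_\eps R_\eps(E\bm w^1)=\eps^4T_\eps R_\eps(\zeta^2\,T_0\bm U)+\OO(\eps^5)
=\eps^4R_\eps(\zeta^2)\,T_0^2\bm U+\OO(\eps^5).
\]
Now apply $\eps^{-4}R_\eps$ to \eqref{expansion}. The first term becomes exactly $f$, the last two become
$\OO(\eps^2)$ because $R_\eps$ and $\nabla_\eps R_\eps$ are uniformly bounded, and the quadratic term is
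evaluated by Lemma \ref{quadratic}. The result is
\[
\HH_\eps(f)=f+(1-\eps^2)^2d_\alpha R_\eps\big((R_\eps f)^2\big)+\OO(\eps),
\]
and the estimate $\|R_\eps-R_0\|\lesssim\eps$ completes the proof.\qed

\section{Solution of the reduced equation}\label{solution}

Fix $j\in\{1,2\}$, abbreviate $\zeta_j^\star$ to $\zeta^\star$, and set
$f^\star=-d_\alpha R_0((\zeta^\star)^2)\in H^s_{\mathrm e}$. Taking the Fourier transform of the
fourth-order equation for $\zeta^\star$ and dividing by $k_1^2\ell(\bm k)$ shows that
$R_0f^\star=\zeta^\star$, whence $\HH_0(f^\star)=0$. The next lemma is proved by the Fredholm argument of
\cite[\S5]{GW}, carried out here in $H^s_{\mathrm e}$.

\begin{lemma}\label{iso}
The operator $A=\dd\HH_0[f^\star]=I+2d_\alpha R_0\,\zeta^\star R_0$ is an isomorphism of $H^s_{\mathrm e}$.
\end{lemma}
{\bf Proof.} The inequalities $1+k_1^2\geq2|k_1|$ and $k_1^2+k_2^2/k_1^2\geq2|k_2|$ show that
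$\ell(\bm k)\gtrsim\langle\bm k\rangle$, so $R_0\colon H^r\to H^{r+1/2}$ is bounded for every $r$.
Multiplication by a test function is compact $H^{s+1/2}\to H^s$ by Rellich's theorem. The same is true of
multiplication by $\zeta^\star$, which is a limit of test functions in the algebra $H^s$. Hence $A-I$ is
compact, and it suffices to prove that $A$ is injective.

Suppose that $h\in H^s_{\mathrm e}$ and $Ah=0$. Then $\phi=R_0h$ is even and
$\phi=-2d_\alpha R_0^2(\zeta^\star\phi)$. Iterating this identity shows that $\phi\in H^n$ for every $n$, so
$\phi$ is smooth and tends to zero at infinity. It satisfies
$\partial_x^2(\ell(\bm D)\phi+2d_\alpha\zeta^\star\phi)=0$, which \eqref{normalise} transforms into the
equation in Theorem \ref{nondeg}. Therefore $\phi=0$, and $h=-2d_\alpha R_0(\zeta^\star\phi)=0$.\qed

\noindent
{\bf Proof of Theorem \ref{main}.} Let $B$ be the open unit ball centred at $f^\star$, and define
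$\GG(f)=f-A^{-1}\HH_\eps(f)$ for $f\in B\cap H^s_{\mathrm e}$. Since $\HH_0$ is a quadratic polynomial,
Theorem \ref{limit} provides a constant $C$ such that
\[
\|\GG(f^\star)-f^\star\|_s\le C\eps,\qquad\|\dd\GG[f]\|\le C(\eps+\|f-f^\star\|_s).
\]
For small $\eps$ the map $\GG$ thus has Lipschitz constant at most $\frac12$ on the closed ball of radius
$2C\eps$ about $f^\star$ in $H^s_{\mathrm e}$, and maps this ball into itself. Its fixed point $f^\eps$
satisfies $\HH_\eps(f^\eps)=0$.

Set $\zeta^\eps_j=R_\eps f^\eps$. This function is even, and by Proposition \ref{R} it lies in $H^{s+1}$ and satisfies
\[
\|\zeta_j^\eps-\zeta^\star\|_s\le\|R_\eps(f^\eps-f^\star)\|_s+\|(R_\eps-R_0)f^\star\|_s\lesssim\eps.
\]
The symbol of $R_\eps$ is positive, so $\HH_\eps(f^\eps)=0$ implies that $\JJ(\eps^2\zeta_j^\eps)=0$. In the
original coordinates the surface $\eta_j(x,y)=\eps^2\zeta_j^\eps(\eps x,\eps^2y)$ and the velocity field
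given by Lemma \ref{flow} therefore solve \eqref{P1}--\eqref{P4} and have the stated regularity. The uniform
estimate, and with it the nontriviality of $\eta_j$, follows from the embedding $H^s\subset L^\infty(\R^2)$.\qed

\appendix
\section{Dispersion relation}

\begin{lemma}\label{dispersion}
Let $\rho=(\eps^2+\kappa^2+\theta^2)^{1/2}$, with $\kappa$, $\theta$ given by \eqref{polar}. The estimates
\[
g_\eps(\bm k)\gtrsim\rho^2,\qquad\big|\eps\,g_\eps(\bm k)^{-1/2}-\ell(\bm k)^{-1/2}\big|\lesssim\eps
\]
hold uniformly over $0<\eps\le\frac12$ and $k_1\neq0$.
\end{lemma}
{\bf Proof.} The partial-fraction expansion
$\gamma\coth\gamma=1+\sum_{n\geq1}2\gamma^2/(\gamma^2+n^2\pi^2)$ gives
\[
\mathtt c(\mu)=\alpha\cot\alpha+\mu\,\mathtt m(\mu),\qquad
\mathtt m(\mu)=\sum_{n=1}^\infty\frac{2n^2\pi^2}{(n^2\pi^2-\alpha^2)(n^2\pi^2-\alpha^2+\mu)}.
\]
The function $\mathtt m$ is smooth, positive and decreasing on $[0,\infty)$, with
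$\mathtt m(0)=\mathtt c'(0)=\frac12(\cosec^2\alpha-\alpha^{-1}\cot\alpha)$. Using
$c_0^2=\alpha^{-1}\sin\alpha\,\sec^2\ha$, we find that $c_0^2\mathtt m(0)=\beta^\star$ and
\[
c_0^2\alpha(\sin\vartheta\cos\vartheta+\cot\alpha\cos^2\vartheta)
=\sec^2\ha\,\cos(\theta+\ha)\cos(\theta-\ha)=1-\sec^2\ha\,\sin^2\theta.
\]
With $\lambda=(1-\eps^2)^2$, the quantities $g=g_\eps(\bm k)$ and $\tilde g=\eps^2\ell(\bm k)$ are therefore given by
\begin{align*}
g&=(1-\lambda)+\lambda\sec^2\ha\,\sin^2\theta+\big(\beta-\lambda c_0^2\mathtt m(\kappa^2)\cos^2\vartheta\big)\kappa^2,\\
\tilde g&=2\eps^2+\sec^2\ha\,\tan^2\theta+(\beta-\beta_0)\kappa^2\cos^2\theta.
\end{align*}
The coefficient of $\kappa^2$ in $g$ is at least $\beta-\beta^\star>0$, so $g\gtrsim\rho^2$. Also
$\tilde g\gtrsim\rho^2$ if $|\theta|\le1$, and $\tilde g\geq1$ otherwise.

It remains to show that $g^{-1/2}-\tilde g^{-1/2}$ is bounded. For $\rho\geq1$ both terms are bounded. For
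$\rho\le1$ both $g$ and $\tilde g$ equal
$2\eps^2+\theta^2\sec^2\ha+(\beta-\beta_0)\kappa^2+O(\rho^3)$, because $\beta^\star\cos^2\ha=\beta_0$. Hence
$|g^{-1/2}-\tilde g^{-1/2}|\lesssim\rho^{-3}|g-\tilde g|\lesssim1$.\qed

\end{document}
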